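\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{mathrsfs}
\usepackage{enumitem}
\usepackage{hyperref}

\setenumerate{label=(\roman*)}

\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Real}{Re}
\newcommand{\defn}[1]{{\boldmath\bfseries#1}}
\newcommand{\contr}{\mathbin{\lrcorner}}
\newcommand{\dbbar}{\overline{\partial}_b}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\sA}{\mathscr{A}}
\newcommand{\sR}{\mathscr{R}}
\newcommand{\sV}{\mathscr{V}}
\newcommand{\CsA}{\mathscr{A}_{\mathbb{C}}}
\newcommand{\CsR}{\mathscr{R}_{\mathbb{C}}}
\newcommand{\CsV}{\mathscr{V}_{\mathbb{C}}}
\newcommand{\mA}{\mathcal{A}}
\newcommand{\mC}{\mathcal{C}}
\newcommand{\mR}{\mathcal{R}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
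\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{The Rumin algebras via a quadratic change of variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
 We give a short proof of Case's theorem that the Rumin and bigraded Rumin complexes are balanced $A_\infty$-algebras, with explicit operations which vanish in arity at least four, and that they compute the de Rham and Kohn--Rossi cohomology algebras.
 The operations come from the de Rham algebra by a quadratic change of variables whose inverse is again quadratic.
 The $A_\infty$-relations are therefore inherited: they need not be checked one by one, and no homotopy transfer theorem is used.
 The bigraded statement follows by passing to an associated graded.
\end{abstract}
\maketitle

\section{Introduction}
\label{sec:intro}

On a contact or CR manifold, cohomology can be computed from complexes which are smaller than the de Rham complex and better suited to the geometry.
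These complexes are not closed under the exterior product, and so one would like to know how they encode the cup product.

The \defn{Rumin complex}~\cite{Rumin1990}
\[ 0 \longrightarrow \sR^0 \overset{d}{\longrightarrow} \sR^1 \overset{d}{\longrightarrow} \dotsm \overset{d}{\longrightarrow} \sR^{2n+1} \longrightarrow 0 \]
computes the de Rham cohomology groups of a contact manifold $M^{2n+1}$.
A CR structure splits its complexification into the \defn{bigraded Rumin complex} of Garfield and Lee~\cite{Garfield2001,GarfieldLee1998}, and the resulting complexes
\[ 0 \longrightarrow \sR^{p,0} \overset{\dbbar}{\longrightarrow} \sR^{p,1} \overset{\dbbar}{\longrightarrow} \dotsm \overset{\dbbar}{\longrightarrow} \sR^{p,n} \longrightarrow 0 \]
compute the Kohn--Rossi cohomology groups~\cite{KohnRossi1965,Tanaka1975}.

Case~\cite{Case2021} realized $\sR^\bullet$ as the image of a projection $\pi = 1 - d\Gamma - \Gamma d$ on differential forms, where $\Gamma$ is a contact invariant bundle map.
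With $\mu$ the exterior product, set
\begin{equation}
 \label{eqn:operations}
 \begin{aligned}
  m_1 & := d , & m_3 & := \pi\mu(\Gamma\mu \otimes 1 - 1 \otimes \Gamma\mu) , \\
  m_2 & := \pi\mu , \qquad & m_k & := 0 \quad \text{for $k \geq 4$} .
 \end{aligned}
\end{equation}
His theorem~\cite[Theorems~8.8 and~8.16, and Section~9]{Case2021} is that
\begin{enumerate}
 \item the operations~\eqref{eqn:operations} make $\sR^\bullet$ a balanced $A_\infty$-algebra;
 \item on any nondegenerate CR manifold, $\dbbar$, the bidegree preserving part of $m_2$, and $m_3$ make $\sR^{\bullet,\bullet}$ a balanced $A_\infty$-algebra; and
 \item the first structure recovers the de Rham cohomology algebra, and the second makes Kohn--Rossi cohomology a graded commutative algebra.
\end{enumerate}
Tsai, Tseng and Yau~\cite{TsaiTsengYau2016} had found a similar structure on symplectic manifolds.
As explained in~\cite{Case2023}, the existence of a structure as in~(i) also follows from earlier work of Calderbank and Diemer~\cite{CalderbankDiemer2001} and of Rumin~\cite{Rumin2005}.

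We know of two proofs of~(i).
The original one~\cite{Case2021} treats the $A_\infty$-relations one arity at a time, with long expansions in arities three and four.
The second, also due to Case~\cite{Case2023}, is the work closest to ours.
It quotes Markl's explicit form~\cite{Markl2006} of the Homotopy Transfer Theorem, obtains the balanced condition by an induction (cf.\ \cite{ChengGetzler2008}), and observes that the transfer formulas terminate.
The verification of the relations is then contained in the proof of Markl's theorem.
The bigraded complex is not considered in~\cite{Case2023}.

The purpose of this article is to prove (i)--(iii) with neither the expansions nor the transfer theorem;
see Theorems~\ref{rumin-algebra}, \ref{bigraded-algebra} and~\ref{recovery}.
The proof rests on three observations.
First, $\Gamma$ takes values in a square-zero ideal on which it vanishes.
This forces the two endomorphisms of the bar construction with components $(1,\pm\Gamma\mu,0,\dotsc)$ to be inverse to each other.
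Second, conjugating the bar differential of the de Rham algebra by these maps gives exactly the operations~\eqref{eqn:operations}; this is the single computation~\eqref{eqn:conjugation}.
Thus~\eqref{eqn:operations} is an $A_\infty$-structure on \emph{all} differential forms, isomorphic to the usual one, and $\sR^\bullet = \im\pi$ is visibly a subalgebra.
Third, every map involved preserves Tanaka's filtration, so that (ii) is the associated graded of~(i).
In particular, no connection or local formula for $\dbbar$ is needed.

Several ingredients are borrowed.
The operators $\Gamma$ and $\pi$ and their properties are from~\cite{Case2021,Case2023}; Sections~\ref{sec:lefschetz} and~\ref{sec:rumin} reprove what we use.
The square-zero property appears in both papers, and is what terminates the transfer formulas in~\cite{Case2023}.
The map with components $(1,\Gamma\mu)$ is an associative version of the Kuranishi map of deformation theory (see~\cite{GoldmanMillson1990}), and the idea of obtaining transferred structures by conjugation is that of Dotsenko, Shadrin and Vallette~\cite{DotsenkoShadrinVallette2016}, whose conjugating elements are series defined by fixed point equations.
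The filtration of the Rumin complex goes back to Garfield~\cite{Garfield2001}, and filtered $A_\infty$-structures on complex manifolds were studied by Cirici and Sopena~\cite{CiriciSopena2020}.
Our contribution is to use the square-zero property at the start, to invert the Kuranishi map in closed form, after which the general theory is unnecessary.

We quote only two standard results: the Lefschetz isomorphism for a symplectic vector space, and the description of $A_\infty$-structures by coderivations.
Nothing is assumed about compactness, orientability, embeddability, or the signature of the Levi form.
The Hodge theorems of~\cite{Case2021} and their applications are separate results which we do not discuss.

In Section~\ref{sec:lefschetz} we construct $\Gamma$.
In Sections~\ref{sec:rumin} and~\ref{sec:bigraded} we describe the two complexes.
In Section~\ref{sec:algebra} we make the change of variables and prove (i) and~(ii).
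In Section~\ref{sec:recovery} we prove~(iii).

\section{The Lefschetz operator}
\label{sec:lefschetz}

In this section we construct $\Gamma$ from a partial inverse of the Lefschetz operator.

A \defn{contact manifold} $(M^{2n+1},H)$ is a manifold with a hyperplane bundle $H$ which is locally the kernel of a one-form $\theta$ with $d\theta\rvert_H$ nondegenerate.
Throughout, $\theta$ denotes such a \defn{local contact form} and $\sA^k$ denotes the sheaf of real $k$-forms.
Algebraic statements about sheaves are meant for the sections over each open set.
All of our operators are local, and hence commute with restriction.

\begin{definition}
 Let $(M^{2n+1},H)$ be a contact manifold.
 The sheaf of \defn{vertical $k$-forms} is $\sV^k := \{ \xi \in \sA^k : \xi\rvert_H = 0 \} = \theta \wedge \sA^{k-1}$.
 The \defn{Lefschetz operator} of $\theta$ is the map $L \colon \sV^k \to \sV^{k+2}$ given by $L\xi := d\theta \wedge \xi$.
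\end{definition}

The vertical forms constitute an ideal $\sV$ with $\sV \wedge \sV = 0$.
Differentiating $\theta \wedge \xi = 0$ shows that
\begin{equation}
 \label{eqn:L-via-d}
 L\xi = \theta \wedge d\xi \qquad \text{for all $\xi \in \sV$}.
\end{equation}

If $\sigma$ is a symplectic form on a vector space $E$ of dimension $2n$, then multiplication by $\sigma^j$ is a bijection $\Lambda^{n-j}E^\ast \to \Lambda^{n+j}E^\ast$ for each $j \geq 0$~\cite[Proposition~1.1]{BryantGriffithsGrossman2003}.
Since $\theta \wedge \alpha \mapsto \alpha\rvert_H$ identifies $\sV^{k+1}$ with the sections of $\Lambda^kH^\ast$, it follows that
\[ L^j \colon \sV^{n+1-j} \to \sV^{n+1+j} \]
is bijective.
We write $L^{-j}$ for its inverse.

\begin{definition}
 Let $(M^{2n+1},H)$ be a contact manifold.
 Define $K \colon \sV^{k+1} \to \sV^{k-1}$ and $\Gamma \colon \sA^k \to \sA^{k-1}$ by
 \[
  K := \begin{cases}
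   L^{-(n+2-k)}L^{n+1-k} , & \text{if $k \leq n+1$}, \\
   L^{k-n-1}L^{-(k-n)} , & \text{if $k \geq n+1$},
  \end{cases}
  \qquad
  \Gamma\omega := K(\theta \wedge \omega) .
 \]
\end{definition}

The two formulas agree when $k=n+1$, and $\Gamma$ is the operator of~\cite[Section~3]{Case2021}.
By construction,
\begin{equation}
 \label{eqn:one-sided}
 KL = 1 \ \text{on $\sV^{k-1}$ if $k \leq n+1$}, \qquad LK = 1 \ \text{on $\sV^{k+1}$ if $k \geq n+1$} .
\end{equation}

\begin{lemma}
 \label{gamma}
 Let $(M^{2n+1},H)$ be a contact manifold.
 Then $\Gamma$ does not depend on $\theta$, and so is globally defined.
 Moreover,
 \begin{enumerate}
  \item $\im\Gamma \subset \sV \subset \ker\Gamma$;
  \item $\Gamma d = KL$ on $\sV$; and
  \item $\Gamma d\Gamma = \Gamma$.
 \end{enumerate}
\end{lemma}

\begin{proof}
 Replacing $\theta$ by $u\theta$, where $u$ is nowhere zero, replaces $L$ by $uL$ and hence $K$ by $u^{-1}K$.
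 This leaves $\Gamma$ unchanged.
 Property~(i) holds because $\theta \wedge \sV = 0$, and~(ii) follows from Equation~\eqref{eqn:L-via-d}.
 Display~\eqref{eqn:one-sided} gives $KLK=K$ in every degree, which together with~(ii) yields~(iii).
\end{proof}

\section{The Rumin complex}
\label{sec:rumin}

In this section we exhibit the Rumin complex, in Case's formulation, as the image of a projection.

\begin{definition}
 Let $(M^{2n+1},H)$ be a contact manifold.
 The \defn{Rumin complex} consists of the exterior derivative and the sheaves
 \begin{align*}
  \sR^k & := \bigl\{ \omega \in \sA^k : \theta \wedge \omega \wedge d\theta^{n+1-k} = 0 , \ \theta \wedge d\omega \wedge d\theta^{n-k} = 0 \bigr\} , && k \leq n , \\
  \sR^k & := \bigl\{ \omega \in \sA^k : \theta \wedge \omega = 0 , \ \theta \wedge d\omega = 0 \bigr\} , && k \geq n+1 .
 \end{align*}
\end{definition}

\begin{lemma}
 \label{projection}
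 Let $(M^{2n+1},H)$ be a contact manifold.
 Then $\pi := 1 - d\Gamma - \Gamma d$ commutes with $d$ and is a projection of $\sA^\bullet$ onto $\sR^\bullet$.
 On $\sV$ it equals $1-KL$.
 In particular, $\pi(\sV^k)=0$ if $k \leq n$.
\end{lemma}

\begin{proof}
 On $\sV^{k+1}$, the map $K$ has the same kernel as $L^{n+1-k}$ if $k \leq n+1$, and is injective if $k \geq n+1$.
 Therefore $\sR^\bullet = \ker\Gamma \cap \ker\Gamma d$, and so $\pi$ is the identity on $\sR^\bullet$.
 Both $d\pi$ and $\pi d$ equal $d - d\Gamma d$.
 Lemma~\ref{gamma} gives $\Gamma\pi = 0$, whence $\Gamma d\pi = \Gamma\pi d = 0$.
 Thus $\im\pi \subset \sR^\bullet$.
 The statements about $\sV$ follow from Lemma~\ref{gamma} and Display~\eqref{eqn:one-sided}.
\end{proof}

\begin{remark}
 For $k \leq n$, Lemma~\ref{projection} and the formula for $\pi$ show that the kernel of $\pi$ on $\sA^k$ is $\sV^k + d\sV^{k-1}$.
 Hence $\sR^k$ is isomorphic to the quotient of $\sA^k$ by the multiples of $\theta$ and $d\theta$, which is Rumin's definition~\cite{Rumin1990}.
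\end{remark}

\section{The bigraded Rumin complex}
\label{sec:bigraded}

In this section we identify the bigraded Rumin complex with the associated graded of the complexified Rumin complex.
A subscript $\bC$ denotes complexification.

A \defn{(nondegenerate) CR manifold} $(M^{2n+1},T^{1,0})$ is a manifold with an involutive rank $n$ subbundle $T^{1,0} \subset T_{\bC}M$ which meets its conjugate $T^{0,1}$ trivially and for which $H := \Real(T^{1,0} \oplus T^{0,1})$ is a contact structure.
The \defn{Reeb vector field} $T$ of a local contact form is determined by $\theta(T)=1$ and $T \contr d\theta = 0$.
The local splitting
\[ T_{\bC}M = (\bC T \oplus T^{1,0}) \oplus T^{0,1} \]
makes $\CsA^\bullet = \bigoplus \sA^{p,q}$ a bigraded algebra, with $\theta \in \sA^{1,0}$.
This bigrading depends on $\theta$, but \defn{Tanaka's filtration}~\cite{Tanaka1975}
\[ F^p := \bigoplus_{r \geq p} \sA^{r,\bullet} \]
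does not: $F^1$ is the ideal of forms whose restriction to $T^{0,1}$ is zero, and $F^p$ is its $p$-th power.
Since $T^{0,1}$ is involutive, $d$ preserves $F^1$, and hence each $F^p$.

\begin{lemma}
 \label{bidegrees}
 Let $(M^{2n+1},T^{1,0})$ be a CR manifold.
 Then $L$, $K$, and $\Gamma$ are homogeneous of bidegrees $(1,1)$, $(-1,-1)$, and $(0,-1)$, respectively.
 In particular, $\Gamma$ and $\pi$ preserve each $F^p$.
\end{lemma}

\begin{proof}
 If $Z$ and $W$ are both sections of $T^{1,0}$, or both sections of $T^{0,1}$, then $d\theta(Z,W) = -\theta([Z,W]) = 0$.
 Since also $T \contr d\theta = 0$, we have $d\theta \in \sA^{1,1}$.
 This gives the bidegree of $L$ on the bigraded ideal $\CsV$.
 The other claims follow because the inverse of a homogeneous bijection is homogeneous.
\end{proof}

\begin{definition}
 Let $(M^{2n+1},T^{1,0})$ be a CR manifold.
 The sheaves of the \defn{bigraded Rumin complex} are
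 \[
  \sR^{p,q} := \begin{cases}
   \CsR^{p+q} \cap (\sA^{p,q} + \CsV^{p+q}) , & \text{if $p+q \leq n$}, \\
   \CsR^{p+q} \cap \sA^{p,q} , & \text{if $p+q \geq n+1$} .
  \end{cases}
 \]
\end{definition}

In the first case the condition is that $\omega\rvert_H$ has type $(p,q)$.
In the second case $\omega = \theta \wedge (T \contr \omega)$, and the condition is that $(T \contr \omega)\rvert_H$ has type $(p-1,q)$; a change of $\theta$ only rescales this form.
Thus the sheaves $\sR^{p,q}$ are CR invariant, and they are those of~\cite[Section~5]{Case2021}.

\begin{lemma}
 \label{splitting}
 Let $(M^{2n+1},T^{1,0})$ be a CR manifold.
 For all $k,p \geq 0$,
 \[ \CsR^k \cap F^p = \bigoplus_{r \geq p} \sR^{r,k-r} . \]
\end{lemma}

\begin{proof}
 Suppose first that $k \geq n+1$.
 By Equation~\eqref{eqn:L-via-d}, $\CsR^k$ is the kernel of the homogeneous map $L$ on $\CsV^k$.
 It is therefore the direct sum of its homogeneous parts, which proves the claim.

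 Suppose now that $k \leq n$, so that $\pi(\CsV^k)=0$.
 Then restriction to $H$ is injective on $\CsR^k$, and so the sum is direct.
 Also $\sR^{r,k-r} = \pi(\sR^{r,k-r}) \subset \pi(\sA^{r,k-r}) \subset F^r$.
 Conversely, write $\omega \in \CsR^k \cap F^p$ as $\sum_{r \geq p} \omega_r$ with $\omega_r \in \sA^{r,k-r}$.
 Since $\Gamma$ is homogeneous and $\Gamma\omega=0$, each $\Gamma\omega_r$ vanishes.
 Hence $\pi\omega_r = \omega_r - \Gamma d\omega_r$ lies in $\sR^{r,k-r}$, and $\omega = \pi\omega = \sum_{r \geq p} \pi\omega_r$.
\end{proof}

Taking $p=0$ yields projections $\pi^{p,q} \colon \CsR^{p+q} \to \sR^{p,q}$.
By Lemma~\ref{splitting}, they induce CR invariant isomorphisms
\begin{equation}
 \label{eqn:graded}
 \frac{\CsR^{p+q} \cap F^p}{\CsR^{p+q} \cap F^{p+1}} \cong \sR^{p,q} ,
\end{equation}
under which $d$ induces $\dbbar := \pi^{p,q+1}d \colon \sR^{p,q} \to \sR^{p,q+1}$.

\section{\texorpdfstring{The $A_\infty$-structures}{The A-infinity-structures}}
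\label{sec:algebra}

In this section we obtain the operations~\eqref{eqn:operations} by a change of variables.
We first fix conventions, which are those of~\cite{Case2021,Keller2001}.
Tensor products are over $\bR$ or $\bC$, and tensor products of maps obey the Koszul rule $(f \otimes g)(a \otimes a') = (-1)^{\lvert g\rvert\lvert a\rvert} f(a) \otimes g(a')$.

\begin{definition}
 An \defn{$A_\infty$-algebra} is a graded vector space $A$ with maps $m_k \colon A^{\otimes k} \to A$, $k \geq 1$, of degree $2-k$ such that, for every $k$,
 \begin{equation}
  \label{eqn:stasheff}
  \sum_{r+s+t=k} (-1)^{r+st} m_{r+1+t}(1^{\otimes r} \otimes m_s \otimes 1^{\otimes t}) = 0 .
 \end{equation}
 Given homogeneous $a_1,\dotsc,a_k \in A$ and an ordering $i_1,\dotsc,i_k$ of $1,\dotsc,k$, let $[i_1 \dotsm i_k]$ denote $a_{i_1} \otimes \dotsm \otimes a_{i_k}$ multiplied by the Koszul sign of the reordering.
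 A family of maps on the spaces $A^{\otimes k}$ is \defn{balanced}~\cite{Markl1992} if, for $0<p<k$, it annihilates
 \[ \sum \operatorname{sgn}(i_1 \dotsm i_k) \, [i_1 \dotsm i_k] , \]
 where the sum is over the shuffles of $(1,\dotsc,p)$ with $(p+1,\dotsc,k)$.
\end{definition}

For $k \leq 3$ the shuffle sums are
\begin{equation}
 \label{eqn:shuffles}
 [12]-[21] , \qquad [123]-[213]+[231] , \qquad [123]-[132]+[312] .
\end{equation}

We use the standard reformulation of Equation~\eqref{eqn:stasheff} by the \defn{bar construction}~\cite[Section~3.6]{Keller2001}.
Set $W^j := A^{j+1}$ and equip $BA := \bigoplus_{k \geq 1} W^{\otimes k}$ with the coproduct
\[ \Delta(w_1 \otimes \dotsm \otimes w_k) := \sum_{0<j<k} (w_1 \otimes \dotsm \otimes w_j) \otimes (w_{j+1} \otimes \dotsm \otimes w_k) . \]
Let $x \colon W \to A$ be the identity, regarded as a map of degree one.
We extend $x$, and each $x^{\otimes k} \colon W^{\otimes k} \to A^{\otimes k}$, by zero to $BA$.
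Set $\varepsilon_k := (-1)^{(k-1)(k-2)/2}$, so that $\varepsilon_1 = \varepsilon_2 = 1$ and $\varepsilon_3 = -1$.
Then:
\begin{enumerate}[label=(B\arabic*)]
 \item For any maps $f_k \colon A^{\otimes k} \to A'$ of degree $1-k$, there is a unique coalgebra morphism $\Phi \colon BA \to BA'$ with $x\Phi = \sum \varepsilon_k f_k x^{\otimes k}$.
 \item For any maps $m_k \colon A^{\otimes k} \to A$ of degree $2-k$, there is a unique degree one coderivation $b$ of $BA$ with $xb = \sum \varepsilon_k m_k x^{\otimes k}$.
 Equation~\eqref{eqn:stasheff} holds for all $k$ if and only if $b^2=0$.
\end{enumerate}
To confirm the signs in~(B2), note that on $W^{\otimes k}$ the Koszul rule gives
\[ xb^2 = \sum_{r+s+t=k} \varepsilon_{r+1+t}\varepsilon_s (-1)^{rs+t} m_{r+1+t}(1^{\otimes r} \otimes m_s \otimes 1^{\otimes t}) x^{\otimes k} , \]
and that the coefficient equals $\varepsilon_k(-1)^{r+st}$ because $\varepsilon_{r+1+t}\varepsilon_s = (-1)^{(r+t)(s-1)}\varepsilon_k$.
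A family $(f_k)$ is an \defn{$A_\infty$-morphism} if $\Phi$ intertwines the coderivations.
It is an \defn{isomorphism} if $\Phi$ is invertible, and a \defn{quasi-isomorphism} if $f_1$ induces an isomorphism on cohomology.

The next proposition is the main step.
It is purely algebraic, and $\pi$ need not be a projection.

\begin{proposition}
 \label{change-of-variables}
 Let $(A,d,\mu)$ be a differential graded algebra and let $I$ be a graded two-sided ideal, not necessarily preserved by $d$, with $I^2=0$.
 Let $\Gamma \colon A \to A$ be a linear map of degree $-1$ such that
 \[ \im\Gamma \subset I \subset \ker\Gamma . \]
 Set $\pi := 1 - d\Gamma - \Gamma d$ and define $m$ by~\eqref{eqn:operations}.
 Then $(A,m)$ is an $A_\infty$-algebra, and $f := (1,-\Gamma\mu,0,\dotsc)$ is an $A_\infty$-isomorphism from $(A,m)$ to $(A,d,\mu)$.
 If $\mu$ is graded commutative, then $m$ and $f$ are balanced.
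\end{proposition}

\begin{proof}
 Define $y,z \colon BA \to A$ by
 \begin{align*}
  y & := \mu(x \otimes x)\Delta = \mu x^{\otimes 2} , \\
  z & := \mu(\Gamma y \otimes x + x \otimes \Gamma y)\Delta = \mu(\Gamma\mu \otimes 1 - 1 \otimes \Gamma\mu)x^{\otimes 3} ;
 \end{align*}
 the minus sign arises from moving $\Gamma\mu$ past $x$.
 Since $z$ takes values in $I$, we have $\Gamma z = 0$.
 Let $b$ be the coderivation of $(A,d,\mu)$.
 Then $xb = dx+y$ and $0 = xb^2 = d(dx+y) + yb$, so that
 \[ yb = -dy . \]

 Let $\Phi_\pm$ be the coalgebra endomorphisms of $BA$ with $x\Phi_\pm = x \pm \Gamma y$.
 Since $I^2=0$,
 \[ y\Phi_\pm = \mu\bigl( (x \pm \Gamma y) \otimes (x \pm \Gamma y) \bigr)\Delta = y \pm z . \]
 Therefore $x\Phi_\pm\Phi_\mp = (x \mp \Gamma y) \pm \Gamma(y \mp z) = x$.
 By the uniqueness in~(B1), $\Phi_+$ and $\Phi_-$ are inverse to each other.
 Hence $\Phi_+ b\Phi_-$ is a coderivation whose square is zero.
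 We read off its components from
 \begin{equation}
  \label{eqn:conjugation}
  \begin{split}
   x\Phi_+ b\Phi_- & = (x + \Gamma y)b\Phi_- \\
    & = \bigl( dx + (1-\Gamma d)y \bigr)\Phi_- \\
    & = d(x - \Gamma y) + (1-\Gamma d)(y-z) \\
    & = dx + \pi y - \pi z .
  \end{split}
 \end{equation}
 The last line is $m_1x + m_2x^{\otimes 2} - m_3x^{\otimes 3}$.
 By~(B2), $(A,m)$ is an $A_\infty$-algebra with coderivation $\Phi_+ b\Phi_-$.
 The automorphism $\Phi_-$, which corresponds to $f$, intertwines this coderivation with $b$.

 Suppose finally that $\mu$ is graded commutative.
 Then $\mu$, and hence $m_2$ and $f_2$, annihilate $[12]-[21]$.
 Likewise, $c_k := \pi\mu(\Gamma\mu \otimes 1)[ijk]$ does not depend on the order of $i$ and $j$, and $\mu(1 \otimes \Gamma\mu)[ijk] = \mu(\Gamma\mu \otimes 1)[jki]$.
 Thus $m_3[ijk] = c_k - c_i$.
 The values of $m_3$ on the last two sums in~\eqref{eqn:shuffles} are then
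 \begin{align*}
  (c_3-c_1) - (c_3-c_2) + (c_1-c_2) & = 0 , \\
  (c_3-c_1) - (c_2-c_1) + (c_2-c_3) & = 0 . \qedhere
 \end{align*}
\end{proof}

The structure on the Rumin complex follows by restriction.

\begin{theorem}
 \label{rumin-algebra}
 Let $(M^{2n+1},H)$ be a contact manifold.
 Then $\sR^\bullet$ is a balanced $A_\infty$-algebra under the contact invariant operations $m_1 = d$,
 \begin{align*}
  m_2(\omega \otimes \tau) & = \pi(\omega \wedge \tau) , \\
  m_3(\omega \otimes \tau \otimes \eta) & = \pi\bigl( \Gamma(\omega \wedge \tau) \wedge \eta - (-1)^{\lvert\omega\rvert} \omega \wedge \Gamma(\tau \wedge \eta) \bigr) ,
 \end{align*}
 and $m_k = 0$ for $k \geq 4$.
\end{theorem}

\begin{proof}
 By Lemma~\ref{gamma}, Proposition~\ref{change-of-variables} applies with $A = \sA^\bullet$ and $I = \sV$.
 Thus these operations make $\sA^\bullet$ a balanced $A_\infty$-algebra.
 By Lemma~\ref{projection}, $\sR^\bullet = \im\pi$ is closed under all of them.
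\end{proof}

Since $\sV \wedge \sV = 0$ and $\im\Gamma \subset \sV \subset \ker\Gamma$, the operation $m_3$ on $\sA^\bullet$ vanishes whenever one of its arguments is vertical.
Also, $\pi$ is applied in $m_3$ to a vertical form, so that Lemma~\ref{projection} gives
\begin{equation}
 \label{eqn:m3-tensorial}
 m_3 = (1-KL)\mu(\Gamma\mu \otimes 1 - 1 \otimes \Gamma\mu) .
\end{equation}

\begin{remark}
 These two facts show that $m_3$ vanishes on Rumin forms if one of them has degree at least $n+1$, or if their degrees sum to at most $n+1$.
 It is not identically zero.
 Take coordinates with $\theta = dt + \sum u^j\,dv^j$ and set $\rho := dv^2 \wedge \dotsm \wedge dv^n$ and $\tau := dv^1 \wedge \rho$.
 Then $du^1$, $\tau$, and $dv^1$ lie in $\sR^\bullet$.
 Since $du^1 \wedge \tau = d\theta \wedge \rho$ and $\tau \wedge dv^1 = 0$, we find that $m_3(du^1 \otimes \tau \otimes dv^1) = \theta \wedge \rho \wedge dv^1 \neq 0$.
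\end{remark}

We now pass to the associated graded.
Call a multilinear map $g$ \defn{filtered} if it sends arguments in $F^{p_1},\dotsc,F^{p_k}$ to an element of $F^{p_1+\dotsb+p_k}$.
Such a map induces a multilinear map $\gr g$ on the quotients $F^p/F^{p+1}$.
The assignment $g \mapsto \gr g$ respects sums, compositions, and permutations of arguments.
Hence any identity among filtered maps which is built from these operations also holds for the induced maps.

\begin{theorem}
 \label{bigraded-algebra}
 Let $(M^{2n+1},T^{1,0})$ be a CR manifold.
 Set $m_1^{\dbbar} := \dbbar$,
 \[ m_2^{\dbbar}(\omega \otimes \tau) := \pi^{p+r,q+s}\pi(\omega \wedge \tau) \qquad \text{for $\omega \in \sR^{p,q}$ and $\tau \in \sR^{r,s}$}, \]
 $m_3^{\dbbar} := m_3$, and $m_k^{\dbbar} := 0$ for $k \geq 4$.
 Then $m_k^{\dbbar}$ is CR invariant and has bidegree $(0,2-k)$, and $(\sR^{\bullet,\bullet},m^{\dbbar})$ is a balanced $A_\infty$-algebra.
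\end{theorem}

\begin{proof}
 The maps $d$ and $\mu$ are filtered, and by Lemma~\ref{bidegrees} so are $\Gamma$ and $\pi$.
 Hence the complexified operations of Theorem~\ref{rumin-algebra} are filtered.
 Via~\eqref{eqn:graded}, the maps $\gr m_k$ therefore form a CR invariant balanced $A_\infty$-structure on $\sR^{\bullet,\bullet}$.
 On arguments whose bidegrees sum to $(P,Q)$, they are given by
 \[ \gr m_k = \pi^{P,Q+2-k} m_k . \]
 This is the definition of $m_k^{\dbbar}$ unless $k=3$, when we must show that the projection is redundant.
 Each $\sR^{p,q}$ is contained in $\sA^{p,q} + \CsV$, and vertical arguments do not contribute to $m_3$.
 By Equation~\eqref{eqn:m3-tensorial} and Lemma~\ref{bidegrees}, $m_3$ has bidegree $(0,-1)$ on $\sA^{\bullet,\bullet}$.
 Its value therefore lies in $\CsR^\bullet \cap \sA^{P,Q-1} \subset \sR^{P,Q-1}$.
\end{proof}

\section{Recovering the de Rham and Kohn--Rossi algebras}
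\label{sec:recovery}

It remains to identify the cohomology algebras.
Let $\mA$ and $\mR$ denote the spaces of global sections of $\sA$ and $\sR$, respectively.
The quotients
\[ \mC^{p,q} := \frac{\mA_{\bC}^{p+q} \cap F^p}{\mA_{\bC}^{p+q} \cap F^{p+1}} , \]
with the operations $\gr d$ and $\gr\mu$, form a commutative differential graded algebra.
Its cohomology groups are the \defn{Kohn--Rossi cohomology groups} $H^{p,q}(M)$, in Tanaka's intrinsic definition~\cite{Tanaka1975}.

\begin{theorem}
 \label{recovery}
 Let $(M^{2n+1},H)$ be a contact manifold.
 Then $f = (1,-\Gamma\mu,0,\dotsc)$ restricts to a balanced $A_\infty$-quasi-isomorphism
 \[ (\mR^\bullet,m) \longrightarrow (\mA^\bullet,d,\mu) . \]
 If $H$ comes from a CR structure, then $\gr f$ is a balanced $A_\infty$-quasi-isomorphism
 \[ (\mR^{\bullet,\bullet},m^{\dbbar}) \longrightarrow (\mC^{\bullet,\bullet},\gr d,\gr\mu) . \]
 In particular, there are isomorphisms
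 \[ H^\bullet(\mR^\bullet,d) \cong H^\bullet(M;\bR) , \qquad H^{\bullet,\bullet}(\mR^{\bullet,\bullet},\dbbar) \cong H^{\bullet,\bullet}(M) \]
 of graded and bigraded algebras, where the products on the left-hand sides are induced by $m_2$ and $m_2^{\dbbar}$, respectively.
\end{theorem}

\begin{proof}
 By Proposition~\ref{change-of-variables}, $f$ is a balanced $A_\infty$-morphism on $(\mA^\bullet,m)$, and hence on its subalgebra $\mR^\bullet$.
 There its first component is the inclusion $\iota \colon \mR^\bullet \to \mA^\bullet$.
 By Lemma~\ref{projection}, $\pi$ is a cochain map with
 \begin{equation}
  \label{eqn:retract}
  \pi\iota = 1 , \qquad \iota\pi = 1 - d\Gamma - \Gamma d .
 \end{equation}
 Thus $\iota$ induces an isomorphism on cohomology.
 This isomorphism respects products, since
 \begin{equation}
  \label{eqn:multiplicative}
  m_2 = \mu - d\Gamma\mu - \Gamma\mu(d \otimes 1 + 1 \otimes d) .
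 \end{equation}

 On a CR manifold, the complexifications of all of these maps are filtered.
 The identities which say that $f$ is a balanced $A_\infty$-morphism and that $\pi$ is a cochain map therefore hold for the induced maps on $\mR^{\bullet,\bullet}$ and $\mC^{\bullet,\bullet}$, as do Equations~\eqref{eqn:retract} and~\eqref{eqn:multiplicative}.
 This proves the bigraded statements.
\end{proof}

\end{document}
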